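\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,anysize,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fI}{\mathfrak{i}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

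\title{Reduction types and affine Spaltenstein varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Affine Springer fibers, Spaltenstein varieties, nilpotent orbits, compactified Jacobians}
\subjclass{14M15, 17B08, 22E67, 14H20}

\begin{abstract}
We prove that all affine Spaltenstein varieties of a complex reductive group are equidimensional. More generally, we show that the reduction type strata of any parahoric affine Springer fiber are equidimensional, and we determine their dimensions and closures. As an application, we extend a theorem of Rego on the boundary of the compactified Jacobian to modules with any number of generators.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the stratification of affine Springer fibers by nilpotent orbits. Let $G$ be a connected reductive group of rank $r$ over $\C$, and write $\cO=\C[[t]]$, $F=\C((t))$. Let $\chi=(f_1,\ldots,f_r)$ be a system of homogeneous generators of $\C[\fg]^G$. We fix a regular semisimple element $\gamma\in\fg(F)$ which is {\em topologically nilpotent}, that is, $\chi(\gamma)\in t\cO^r$. All schemes are taken with the reduced structure.

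Let $P\subset G(F)$ be a parahoric subgroup with Lie algebra $\fp$, let $\fp^+$ be the pro-nilpotent radical of $\fp$, and let $L$ be the reductive quotient of $P$, with Lie algebra $\fl=\fp/\fp^+$. The affine Springer fiber
$$
X^P_\gamma=\{gP\in G(F)/P:\ \Ad(g^{-1})\gamma\in\fp\}
$$
is the disjoint union of the strata
$$
X^P_{\gamma,\bO}=\{gP\in X^P_\gamma:\ \Ad(g^{-1})\gamma \bmod \fp^+\in\bO\}
$$
labeled by the nilpotent $L$-orbits $\bO\subset\fl$. Following Yun \cite{Yun21}, we call $\bO$ a {\em reduction type} of $\gamma$ if its stratum is nonempty. The stratum of the zero orbit is the {\em affine Spaltenstein variety}. We write $\Fl_\gamma$ for $X^P_\gamma$ if $P$ is an Iwahori subgroup, and $\Gr_\gamma$, $\Gr_{\gamma,\bO}$ if $P=G(\cO)$. Finally, set
$$
d_\gamma=\dim\Fl_\gamma,\qquad d_{\bO}=\tfrac12(\dim L-r-\dim\bO).
$$
The number $d_\bO$ is the dimension of the Springer fiber $\cB_e$ of an element $e\in\bO$.

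These strata appear in two contexts. In representation theory, they control the Springer action on the homology of $\Fl_\gamma$, and they relate the Kazhdan-Lusztig map to Lusztig's map from conjugacy classes in the Weyl group to nilpotent orbits \cite{KL,Lusztig,Yun21}. In geometry, they are local models for the Hitchin fibers with a prescribed nilpotent residue. For $G=\mathrm{GL}_m$ the points of $\Gr_\gamma$ are torsion free modules over a plane curve singularity, and the reduction type refines the number of generators of a module.

The first question about these strata is the dimension of their irreducible components. The finite dimensional case calls for caution. Springer fibers are always equidimensional, and so are Spaltenstein varieties in type $A$, but in other types Spaltenstein varieties can have components of different dimensions \cite{Spa,Li}.

In the affine case, Kazhdan and Lusztig \cite{KL} proved that $\Fl_\gamma$ is equidimensional, and Bezrukavnikov \cite{Bez} proved their formula for $d_\gamma$. Ng\^o \cite{Ngo} showed that the stratum of the regular orbit is dense in $\Gr_\gamma$. For the other strata there are two recent results. Yun \cite{Yun26} used a perverse filtration on the cohomology of $\Fl_\gamma$ to prove that a nonempty stratum $\Gr_{\gamma,\bO}$ has dimension $d_\gamma-d_\bO$, and that the union of the reduction types of $\gamma$ is open. This leaves open the existence of smaller components. Boixeda Alvarez and Hoang \cite{BH}, prompted by questions of Y.~Li and D.~Sage, proved equidimensionality for affine Spaltenstein varieties, and for $\Gr_{\gamma,\bO}$ with $\bO$ Richardson, under the assumption that $\gamma$ is {\em very minimal}. Such $\gamma$ are generic lifts of certain nilpotent elements and satisfy $d_\gamma\le\dim G/B$, while in general $d_\gamma$ is unbounded.

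Our main theorem answers the question with no assumptions on $G$, $P$, $\gamma$ or $\bO$.

\begin{theorem}
\label{thm: main}
Let $P$ be a parahoric subgroup and let $\bO\subset\fl$ be a nilpotent orbit. Then:

a) Every irreducible component of $X^P_{\gamma,\bO}$ has dimension $d_\gamma-d_\bO$.

b) The closure of this stratum is given by
$$
\overline{X^P_{\gamma,\bO}}=\bigsqcup_{\bO'\subset\overline{\bO}}X^P_{\gamma,\bO'}.
$$

c) There is an irreducible closed subvariety $Y_\bO\subset(\cO/t^{d_\bO+1})^r$ of codimension $r+d_\bO$, independent of $\gamma$, such that $X^P_{\gamma,\bO}$ is nonempty if and only if $\chi(\gamma)\bmod t^{d_\bO+1}$ belongs to $Y_\bO$.
\end{theorem}

For $\bO=0$ we see that the finite dimensional counterexamples have no affine analogue.

\begin{corollary}
\label{cor: spaltenstein}
A nonempty affine Spaltenstein variety $\{gP:\Ad(g^{-1})\gamma\in\fp^+\}$ has pure dimension $d_\gamma-\frac12(\dim L-r)$.
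\end{corollary}

Part (c) says that a reduction type is never lost when the characteristic polynomial specializes. It also says that the reduction types are determined by a truncation of $\chi(\gamma)$ whose order does not depend on $\gamma$. For the affine Grassmannian we can describe $Y_\bO$ in terms of the Kazhdan-Lusztig map.

\begin{corollary}
\label{cor: KL}
Let $P=G(\cO)$ and $e\in\bO$. Let $\ft_e$ be the centralizer in $\fg(F)$ of a generic element of $e+t\fg(\cO)$, and let $\ft_e^+$ be the lattice of topologically nilpotent elements in $\ft_e$. Then $Y_\bO$ is the Zariski closure of $\chi(\ft_e^+)\bmod t^{d_\bO+1}$.
\end{corollary}

Next, we count the components. Theorem \ref{thm: main}(a) shows that all of them are visible in the top cohomology of $\Fl_\gamma$. Let $T$ be the centralizer of $\gamma$, a maximal torus over $F$. Lusztig \cite{Lusztig} defined an action of the affine Weyl group on
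$$
E_\gamma=H^{2d_\gamma}(\Fl_\gamma,\C)^{T(F)}.
$$
Let $W$ and $W_P$ be the Weyl groups of $G$ and $L$, and let $E_\bO$ be the Springer representation of $W_P$ attached to the trivial local system on $\bO$. Parts (b) and (c) of the next theorem use the computations of $E_\gamma$ in \cite{Yun26}, which build on \cite{Tsai,KT}.

\begin{theorem}
\label{thm: components}
Suppose that $G$ is almost simple and simply connected. Let $N(\gamma,\bO)$ be the number of $T(F)$-orbits on the set of irreducible components of $X^P_{\gamma,\bO}$. Then:

a) $N(\gamma,\bO)$ is the multiplicity of $E_\bO$ in the restriction of $E_\gamma$ to $W_P$.

b) If $\chi(t^{-1}\gamma)\in\cO^r$, then $N(\gamma,\bO)=\frac{|W|}{|W_P|}\dim E_\bO$.

c) Suppose that $G=\mathrm{SL}_m$, $P=G(\cO)$, and the minimal reduction type of $\gamma$ has Jordan type $\lambda$. If $\bO$ has Jordan type $\mu$, then $N(\gamma,\bO)$ is the Kostka number $K_{\mu\lambda}$.
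\end{theorem}

Finally, let $C$ be a reduced plane curve singularity of multiplicity $m\ge2$, with complete local ring $\cO_C$, total ring of fractions $K_C$ and delta invariant $\delta$. Let $\overline{J}$ be the local compactified Jacobian, that is, the space of fractional ideals $M\subset K_C$ of index zero relative to $\cO_C$. The invertible ideals in $\overline{J}$ form a group $J$, which acts on $\overline{J}$.

\begin{theorem}
\label{thm: curves}
For $1\le k\le m$ let $J_k\subset\overline{J}$ be the locus of modules minimally generated by $k$ elements. Then:

a) $J_k$ has pure dimension $\delta-\binom k2$, and its closure is $J_k\sqcup J_{k+1}\sqcup\ldots\sqcup J_m$.

b) The group $J$ has exactly $\binom{m-1}{k-1}$ orbits on the set of irreducible components of $J_k$. If $C$ is unibranched, this is the number of components.
\end{theorem}

The case $k=2$ is the local form of the theorem of Rego \cite{Rego}, according to which a planar point of multiplicity $m$ contributes $m-1$ boundary divisors to the compactified Jacobian.

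\subsection{Proof strategy and organization}

We first replace $X^P_{\gamma,\bO}$ by a model with explicit equations. Let $\fp_\bO$ be the preimage of $\bO$ in $\fp$, and consider
\begin{equation}
\label{eq: model}
\{x\in\fp_\bO:\ \chi(x)\equiv\chi(\gamma)\bmod t^N\},\qquad N\gg0.
\end{equation}
The set $\fp_\bO$ is irreducible, and \eqref{eq: model} is cut out in it by $rN$ equations. The resulting lower bound for the dimension of a component is too weak, because {\bf the equations are algebraically dependent}. In Section \ref{sec: jets} we express the minors of their Jacobian matrix as Pfaffians, and deduce that at most $rN-r-d_\bO$ of them are independent. The improved lower bound is sharp, since it matches an upper bound coming from the flatness theorem of Bouthier, Kazhdan and Varshavsky \cite{BKV}. So all fibers of the truncated map $\chi$ on $\fp_\bO$ have the same pure dimension. Together with homogeneity, this also forces its image to be closed.

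In Section \ref{sec: springer} we construct a map from \eqref{eq: model} to the set of $T(F)$-orbits in $X^P_{\gamma,\bO}$, and check that it respects dimensions and closed subsets. This proves Theorem \ref{thm: main}. Theorems \ref{thm: components} and \ref{thm: curves} are proved in Section \ref{sec: components}.

\begin{remark}
The comparison of affine Springer fibers with the fibers of $\chi$ is a geometric version of the Weyl integration formula. Versions of it appear in \cite{Tsai,BKV,FKV}, and we prove the one we need directly. The idea of evaluating Kostant's identity (Lemma \ref{lem: kostant}) near a nilpotent element is due to Panyushev, Premet and Yakimova \cite{PPY}, who used it to bound the degrees of symmetric invariants of centralizers.
\end{remark}

\subsection{Beyond the main theorem}

We do not find equations for $Y_\bO$ in general. Example \ref{ex: sp4} shows that they need not be linear. Outside of cases (b) and (c) of Theorem \ref{thm: components}, counting the components requires computing $E_\gamma$, which we do not attempt. We also leave open the case of positive characteristic, since Corollary \ref{cor: image bound} relies on generic smoothness.

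\section{Background}
\label{sec: background}

\subsection{Parahoric subalgebras}

Let $I\subset G(\cO)$ be the preimage of a Borel subgroup $B\subset G$, and let $\fI$ be its Lie algebra. After conjugation we can assume $I\subset P$. Then
$$
t\fp\subset\fp^+\subset\fI\subset\fp,
$$
and $\fb_L=\fI/\fp^+$ is a Borel subalgebra of $\fl$. The group $L$ has rank $r$. We write $n=\dim\fg=r+2\nu$.

Fix a nondegenerate invariant symmetric form $\kappa$ on $\fg$ and extend it $F$-linearly. The root space decomposition of $\fp$ shows that
\begin{equation}
\label{eq: dual}
\fp^+=t\fp^\vee,\qquad\text{where}\quad \fp^\vee=\{u\in\fg(F):\kappa(u,\fp)\subset\cO\}.
\end{equation}
In particular, $\kappa(\fp,\fp)\subset\cO$, and $\kappa\bmod t$ descends to a nondegenerate invariant form on $\fl$.

We will work with subsets of $\fp$ which are preimages of subsets of the finite dimensional spaces $\fp/t^M\fp$. The terms closed, constructible, irreducible component and codimension refer to the subset of $\fp/t^M\fp$, and do not change if $M$ is increased. Unless stated otherwise, codimensions of such sets are taken in $\fp$.

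By a theorem of Spaltenstein and Steinberg (see \cite{Spa,CG}), we have $\dim(\bO\cap\fb_L)=\frac12\dim\bO$. The definition of $d_\bO$ gives
\begin{equation}
\label{eq: codims}
\codim\fp_\bO=r+2d_\bO,\qquad \codim\fI=d_\bO+\tfrac12\dim\bO.
\end{equation}
We denote by $\fp_{\overline\bO}$ the preimage of $\overline{\bO}$ in $\fp$. It is an irreducible closed cone.

\subsection{Characteristic polynomials}

Every element of $\fp$ is $P$-conjugate to an element of $\fI\subset\fg(\cO)$. Every element of $\fp_\bO$ is $P$-conjugate to an element of $\fI$ which is nilpotent modulo $t$. Therefore
\begin{equation}
\label{eq: integral}
\chi(\fp)\subset\cO^r,\qquad\chi(\fp_\bO)\subset t\cO^r.
\end{equation}
Since the residue field is infinite, the polynomials $f_i$ have coefficients in $\cO$ with respect to any $\cO$-basis of $\fp$. For each $N\ge1$ we get a $P$-invariant morphism
$$
\chi_N:\fp/t^N\fp\to\fc_N:=(\cO/t^N)^r.
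$$
Its $rN$ components are homogeneous polynomials of positive degree.

\begin{definition}
For $a\in\fc_N$ we set $\Phi_a=\{x\in\fp:\ \chi(x)\equiv a\bmod t^N\}$.
\end{definition}

\begin{theorem}[\cite{BKV}]
\label{thm: BKV}
For every $N\ge1$ the morphism $\fI/t^N\fg(\cO)\to\fc_N$ induced by $\chi$ is flat.
\end{theorem}

Both $\fI/t^N\fg(\cO)$ and $\fI/t^N\fp$ are linear quotients of $\fI/t^N\fI$. Hence, for any $P$, a nonempty set $\Phi_a\cap\fI$ has pure codimension $rN$ in $\fI$.

Define the gradients $\xi_i(x)$ by $\kappa(\xi_i(x),u)=(df_i)_x(u)$. They are equivariant polynomial maps $\fg\to\fg$. The integrality of $f_i$ and \eqref{eq: dual} imply
\begin{equation}
\label{eq: gradients}
\xi_i(x)\in\fp^\vee\subset t^{-1}\fp\qquad\text{for}\ x\in\fp.
\end{equation}
Kostant \cite{Kostant} proved that for regular $x$ the gradients form a basis of the centralizer $\fg_x$, and that the non-regular elements have codimension at least $2$. We need a well known consequence of this. Fix a nonzero form $\vol\in\bigwedge^n\fg^*$, and write $\omega_x(u,v)=\kappa(x,[u,v])$.

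\begin{lemma}
\label{lem: kostant}
There is a constant $c_0\in\C^\times$ such that for all $x$ one has an equality of $2\nu$-forms
$$
\vol(\xi_1(x),\ldots,\xi_r(x),\,\cdot\,,\ldots,\cdot\,)=c_0\,\omega_x^{\nu}.
$$
\end{lemma}

\begin{proof}
The kernel of $\omega_x$ is $\fg_x$. So for regular $x$ both sides are nonzero elements of the line $\bigwedge^{2\nu}(\fg/\fg_x)^*$. Their ratio is an invertible regular function on the regular locus. This function and its inverse extend to $\fg$, hence it is constant.
\end{proof}

The identity is polynomial, so it also holds over $F$.

\subsection{The centralizer action}
\label{sec: centralizer}

By \cite{KL}, the space $\Fl_\gamma$ is a nonempty locally finite union of projective varieties, and $T(F)$ has finitely many orbits on the set of its components. The same is true for $X^P_\gamma$, since the projection $\Fl_\gamma\to X^P_\gamma$ is proper and surjective. The strata $X^P_{\gamma,\bO}$ are locally closed and $T(F)$-stable.

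We have $H^1(F,T)=0$, see \cite{Serre}. Therefore, if $\gamma'\in\mathrm{Lie}\,T$ is regular semisimple, then any $x\in\fg(F)$ with $\chi(x)=\chi(\gamma')$ is $G(F)$-conjugate to $\gamma'$.

Let $T^0$ be the neutral component of the maximal bounded subgroup of $T(F)$. It has countable index in $T(F)$. Being bounded, connected and commutative, it lies in an Iwahori subgroup. After conjugating $\gamma$, we can and will assume that $T^0\subset G(\cO)$.

\section{Fibers of the characteristic polynomial}
\label{sec: jets}

In this section we fix $P$ and $\bO$, and describe $\Phi_a\cap\fp_\bO$ for all $a\in\fc_N$. It is important to allow degenerate values of $a$, including $a=0$.

\subsection{The upper bound}

\begin{lemma}
\label{lem: upper}
For all $N\ge1$ and $a\in\fc_N$ we have $\codim(\Phi_a\cap\fp_\bO)\ge rN+d_\bO$.
\end{lemma}

\begin{proof}
We work in $\fp/t^N\fp$ and assume that the set is nonempty. The projection $\Phi_a\cap\fp_\bO\to\bO$ is $P$-equivariant and $P$ is transitive on $\bO$. So all its fibers have the same dimension $\varphi$, and
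$$
\dim(\Phi_a\cap\fp_\bO)=\varphi+\dim\bO.
$$
The preimage of $\bO\cap\fb_L$ has dimension $\varphi+\frac12\dim\bO$ and is contained in $\Phi_a\cap\fI$. By Theorem \ref{thm: BKV} and \eqref{eq: codims} we get
$$
\codim(\Phi_a\cap\fp_\bO)+\tfrac12\dim\bO\ \ge\ \codim(\Phi_a\cap\fI)=rN+d_\bO+\tfrac12\dim\bO.
$$
\end{proof}

\subsection{Dependencies between the equations}

\begin{example}
Let $G=\mathrm{SL}_2$, $P=G(\cO)$ and $\bO=0$, so that $r=d_\bO=1$. If $x=tx'$ then $\det x=t^2\det x'$. Thus the first $2=r+d_\bO$ coefficients of $\chi(x)$ vanish identically on $\fp_\bO$.
\end{example}

In general the dependencies are not so explicit, and we detect them through the differential. The following is the key lemma of this section.

\begin{lemma}
\label{lem: minors}
Let $x\in\fp_\bO$. Then all $r\times r$ minors of the $\cO$-linear map $d\chi_x:\fp^+\to\cO^r$ are divisible by $t^{r+d_\bO}$.
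\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_n$ be an $\cO$-basis of $\fp$, and let $v_1^*,\ldots,v_n^*$ be the dual basis with respect to $\kappa$. By \eqref{eq: dual}, the vectors $tv_j^*$ form a basis of $\fp^+$. If $\xi_i(x)=\sum_j\xi_{ij}v_j$, then the matrix of $d\chi_x$ in this basis is $(t\xi_{ij})$. For an $r$-element subset $S\subset\{1,\ldots,n\}$, let $\Delta_S$ be the minor of $(\xi_{ij})$ with columns $S$. We need to show that $\Delta_S$ has valuation at least $d_\bO$.

Consider the skew-symmetric matrix $\Omega=(\omega_x(v_i,v_j))$ with entries in $\cO$. Let $\Omega_S$ be the $2\nu\times2\nu$ matrix obtained from it by deleting the rows and the columns in $S$. By evaluating Lemma \ref{lem: kostant} on the vectors $v_j$, $j\notin S$, we get
\begin{equation}
\label{eq: pfaffian}
\Delta_S\cdot\vol(v_1,\ldots,v_n)=\pm c_0\,\nu!\,\mathrm{Pf}(\Omega_S).
\end{equation}

The square of $\vol(v_1,\ldots,v_n)$ equals $\det(\kappa(v_i,v_j))$ up to a nonzero constant. The valuation of this determinant is
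$$
\dim\fp^\vee/\fp=\dim\fp^+/t\fp=n-\dim L.
$$
So $\vol(v_1,\ldots,v_n)$ has valuation $\frac12(n-\dim L)$.

Modulo $t$, the form $\omega_x$ on $\fp$ is pulled back from the form $\kappa(\bar x,[\,\cdot\,,\cdot\,])$ on $\fl$, where $\bar x\in\bO$ is the image of $x$. The latter has rank $\dim\bO$. Hence $\Omega_S\bmod t$ has corank at least $2\nu-\dim\bO$, and $\det\Omega_S=\mathrm{Pf}(\Omega_S)^2$ is divisible by $t^{2\nu-\dim\bO}$. By \eqref{eq: pfaffian}, the valuation of $\Delta_S$ is at least
$$
\tfrac12(2\nu-\dim\bO)-\tfrac12(n-\dim L)=\tfrac12(\dim L-r-\dim\bO)=d_\bO.
$$
\end{proof}

Let $Y_{\bO,N}\subset\fc_N$ denote the closure of $\chi_N(\fp_\bO)$. It is irreducible and contains $\chi_N(\fp_{\overline\bO})$.

\begin{corollary}
\label{cor: image bound}
If $N>d_\bO$ then $\dim Y_{\bO,N}\le rN-r-d_\bO$.
\end{corollary}

\begin{proof}
The variety $\fp_\bO/t^N\fp$ is smooth, and its tangent space at $x$ is $([\fp,x]+\fp^+)/t^N\fp$. By invariance, $d\chi_x$ vanishes on $[\fp,x]$. So the image of this tangent space in $\fc_N$ is the reduction of $d\chi_x(\fp^+)$ modulo $t^N$.

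Let $t^{a_1},\ldots,t^{a_r}$ be the elementary divisors of $d\chi_x:\fp^+\to\cO^r$, where $a_i=\infty$ is allowed. Since $\chi(x+\fp^+)\subset t\cO^r$ by \eqref{eq: integral}, we have $a_i\ge1$. By Lemma \ref{lem: minors} we have $\sum a_i\ge r+d_\bO$. The cokernel modulo $t^N$ has dimension $\sum\min(a_i,N)$. This sum either equals $\sum a_i$ or is at least $N+r-1$, so in both cases it is at least $r+d_\bO$. The statement now follows from generic smoothness.
\end{proof}

\subsection{The fibers and the image}

\begin{proposition}
\label{prop: jets}
Suppose that $N>d_\bO$. Then:

a) For every $a\in\fc_N$, all irreducible components of $\Phi_a\cap\fp_{\overline\bO}$ have codimension $rN+d_\bO$, and the open subset $\Phi_a\cap\fp_\bO$ is dense in it.

b) We have $\chi_N(\fp_\bO)=Y_{\bO,N}$, and this set has codimension $r+d_\bO$ in $\fc_N$.

c) The set $Y_{\bO,N+1}$ is the full preimage of $Y_{\bO,N}$ in $\fc_{N+1}$.
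\end{proposition}

\begin{proof}
Write $V=\fp_{\overline\bO}/t^N\fp$ and $Y=Y_{\bO,N}$, and consider the dominant morphism of irreducible varieties $\chi_N:V\to Y$.

a) Let $D$ be a component of a fiber. Its codimension in $V$ is at most $\dim Y$. By \eqref{eq: codims} and Corollary \ref{cor: image bound} we get
\begin{equation}
\label{eq: squeeze}
\codim D\le r+2d_\bO+\dim Y\le rN+d_\bO.
\end{equation}
There are finitely many orbits in $\overline\bO$, so a dense open subset of $D$ lies in $\fp_{\bO'}$ for one orbit $\bO'\subset\overline\bO$. Lemma \ref{lem: upper} gives $\codim D\ge rN+d_{\bO'}$. Since $d_{\bO'}>d_\bO$ for $\bO'\neq\bO$, we conclude that $\bO'=\bO$ and that both inequalities in \eqref{eq: squeeze} are equalities.

b) The equalities in \eqref{eq: squeeze} give the dimension of $Y$. They also show that the fiber $V_0$ over $0$, which contains the origin, has dimension $\dim V-\dim Y$. Both $V$ and $V_0$ are closed cones. Choose a linear subspace $H\subset\fp/t^N\fp$ of codimension $\dim V_0$ such that $H\cap V_0=\{0\}$.

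The components of $\chi_N$ are homogeneous of positive degree, and the origin is their only common zero on the cone $V\cap H$. By the graded Nakayama lemma, the restriction of $\chi_N$ to $V\cap H$ is finite. Its image is therefore a closed subset of $Y$ of dimension
$$
\dim(V\cap H)\ge\dim V-\dim V_0=\dim Y.
$$
Hence $\chi_N(V)=Y$. By (a), every nonempty fiber meets $\fp_\bO$, so $\chi_N(\fp_\bO)=Y$.

c) The set $Y_{\bO,N+1}$ is contained in the preimage of $Y_{\bO,N}$. Both are closed and irreducible, and by (b) they have the same codimension.
\end{proof}

\begin{example}
\label{ex: sp4}
Let $G=\mathrm{Sp}_4$, let $P$ be the maximal parahoric subgroup with $L=\mathrm{SL}_2\times\mathrm{SL}_2$, and let $\bO=0$, so that $r=d_\bO=2$. Write the characteristic polynomial as $y^4+f_1y^2+f_2$. Over $\C((t^{1/2}))$ an element of $\fp^+$ is conjugate to $t^{1/2}x_1+tx_2+\ldots$, where $x_1$ lies in the summand $\C^2\otimes\C^2$ of $\mathfrak{sp}_4$. The characteristic polynomial of $x_1$ has the form $(y^2-c)^2$, so on $\fp^+$ we have
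$$
f_1\equiv0\bmod t,\qquad f_1^2\equiv4f_2\bmod t^3.
$$
These four equations define an irreducible variety of codimension $4=r+d_\bO$ in $\fc_3$. By Proposition \ref{prop: jets}(b), it coincides with $Y_{\bO,3}$.
\end{example}

\section{Geometry of the strata}
\label{sec: springer}

We now return to $\gamma$. For two lattices $A,A'\subset\fg(F)$ we write
$$
[A:A']=\dim A/(A\cap A')-\dim A'/(A\cap A').
$$
Since $\det\Ad(g)=1$, we have $[A:\Ad(g)A']=[A:A']$ for all $g\in G(F)$. We also use the congruence subgroups $G_N=\exp(t^N\fg(\cO))$ and $P_M=\exp(t^M\fp)$. They are normal in $G(\cO)$ and $P$ respectively, $\dim P/P_M=Mn$, and $P_M$ acts trivially on $\fp/t^M\fp$.

\subsection{A neighborhood of $\gamma$}

Let $\ft=\mathrm{Lie}\,T$, so that $\fg(F)=\ft\oplus[\gamma,\fg(F)]$. The map $d\chi_\gamma$ restricts to an isomorphism $\ft\to F^r$. Define the lattices
$$
\Lambda_0=\{\lambda\in\ft:\ d\chi_\gamma(\lambda)\in\cO^r\},\qquad\Lambda=\Lambda_0\oplus[\gamma,\fg(\cO)],
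$$
and the neighborhoods
$$
U_0=\gamma+t^N\Lambda_0\subset\ft,\qquad U=\gamma+t^N\Lambda\subset\fg(F).
$$

\begin{lemma}
\label{lem: hensel}
For all sufficiently large $N$ the following hold:

a) For every $\C$-algebra $R$, the map
$$
\chi:\ \gamma+t^N\Lambda_0\otimes_\cO R[[t]]\ \to\ \chi(\gamma)+t^NR[[t]]^r
$$
is bijective, and every element of the source has discriminant invertible in $R((t))$. In particular, all elements of $U_0$ are regular semisimple.

b) If $\gamma',\gamma''\in U_0$ and $\Ad(g^{-1})\gamma'\in\fp$, then $\Ad(g^{-1})(\gamma''-\gamma')\in t\fp$.

c) We have $U=\Ad(G_N)U_0$. For $\gamma'\in U_0$ we have $\Ad(g)\gamma'\in U$ if and only if $g\in G_NT(F)$.
\end{lemma}

\begin{proof}
a) For large $N$, the map $\lambda\mapsto t^{-N}(\chi(\gamma+t^N\lambda)-\chi(\gamma))$ from $\Lambda_0$ to $\cO^r$ is polynomial with coefficients in $\cO$, and is congruent modulo $t$ to the isomorphism $d\chi_\gamma$. By Hensel's lemma it is bijective on $R[[t]]$-points. The discriminant is a polynomial in $f_1,\ldots,f_r$, so on the source it is congruent modulo $t^N$ to the discriminant of $\gamma$. It is invertible in $R((t))$ as soon as $N$ exceeds the valuation of the latter.

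b) The gradients $\xi_i(\gamma)$ span a lattice $\Xi\subset\ft$. For large $N$ and all $\gamma'\in U_0$ we have $\xi_i(\gamma')-\xi_i(\gamma)\in t\Xi$, so the vectors $\xi_i(\gamma')$ span $\Xi$ as well. If $\Ad(g^{-1})\gamma'\in\fp$, then equivariance and \eqref{eq: gradients} give $\Ad(g^{-1})\Xi\subset t^{-1}\fp$. It remains to take $N$ such that $t^N\Lambda_0\subset t^2\Xi$.

c) There is a constant $b$, independent of $N$, such that for $u\in\fg(\cO)$ and $\lambda\in\Lambda$ we have
\begin{equation}
\label{eq: taylor}
\Ad(\exp(t^Nu))(\gamma+t^N\lambda)\equiv\gamma+t^N([u,\gamma]+\lambda)\bmod t^{2N-b}\Lambda.
\end{equation}
Take $N>b$. Then $G_N$ preserves $U$. Choose an $\cO$-module complement $\mathfrak q$ to $\ft\cap\fg(\cO)$ in $\fg(\cO)$. The map $(u,\lambda)\mapsto[u,\gamma]+\lambda$ is an isomorphism $\mathfrak q\oplus\Lambda_0\to\Lambda$, so \eqref{eq: taylor} and Hensel's lemma give $U=\Ad(G_N)U_0$.

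Suppose that $\Ad(g)\gamma'=\Ad(h)\gamma''$ with $h\in G_N$ and $\gamma''\in U_0$. Then $\chi(\gamma')=\chi(\gamma'')$, so $\gamma'=\gamma''$ by (a), and $h^{-1}g\in T(F)$. The converse is clear.
\end{proof}

By Section \ref{sec: centralizer}, there is a finite union $\Sigma$ of irreducible components of $X^P_\gamma$ such that $T(F)\Sigma=X^P_\gamma$. It is projective, and it is stable under the connected group $T^0$. We now fix $N>n$ so large that Lemma \ref{lem: hensel} holds and
\begin{equation}
\label{eq: N}
G_N\subset gPg^{-1},\qquad t^N\Lambda\subset\Ad(g)\fp\qquad\text{for all}\ gP\in\Sigma.
\end{equation}
We choose one $N$ which has these properties both for the given $P$ and for $P=I$. Next, we fix $M\ge N$ such that
\begin{equation}
\label{eq: M}
gP_Mg^{-1}\subset G_N,\qquad \Ad(g)t^M\fp\subset t^N\Lambda\qquad\text{for all}\ gP\in\Sigma.
\end{equation}

Let $a=\chi(\gamma)\bmod t^N$, and let $x\in\Phi_a$. By Lemma \ref{lem: hensel}(a) there is a unique $\gamma'\in U_0$ with $\chi(\gamma')=\chi(x)$. We can write $x=\Ad(g^{-1})\gamma'$, where $g$ is unique up to left multiplication by $T(F)$. By Lemma \ref{lem: hensel}(b) we have $\Ad(g^{-1})\gamma\equiv x\bmod t\fp$, and in particular $gP\in X^P_\gamma$.

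\begin{definition}
We define $\rho:\Phi_a\to T(F)\backslash X^P_\gamma$ by $\rho(x)=T(F)gP$. For a $T(F)$-stable subset $Z\subset X^P_\gamma$ we denote by $\rho^{-1}(Z)$ the preimage of $T(F)\backslash Z$.
\end{definition}

This is only a map of sets. It is surjective, as one sees by taking $\gamma'=\gamma$, and the congruence above shows that
\begin{equation}
\label{eq: strata match}
\rho^{-1}(X^P_{\gamma,\bO})=\Phi_a\cap\fp_\bO.
\end{equation}

\subsection{Dimensions}

\begin{lemma}
\label{lem: dimensions}
Let $Z\subset X^P_\gamma$ be nonempty, locally closed and $T(F)$-stable. Then $\rho^{-1}(Z)$ is the preimage of a constructible subset of $\fp/t^M\fp$, and
$$
\codim\rho^{-1}(Z)=rN+d_\gamma-\dim Z.
$$
\end{lemma}

\begin{proof}
Let $Z_0=Z\cap\Sigma$. Then $Z=T(F)Z_0$ and $\dim Z_0=\dim Z$. Since $T^0\subset G(\cO)$ normalizes $G_N$, the product $K=G_NT^0$ is a group. By \eqref{eq: N} the group $G_N$ fixes $\Sigma$ pointwise, so $Z_0$ is $K$-stable. Consider the variety
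$$
Q=\{(gP_M,x)\in G(F)/P_M\times\fp/t^M\fp\ :\ gP\in Z_0,\ \Ad(g)x\in U\}.
$$
The last condition is well defined by \eqref{eq: M}. We compute $\dim Q$ in two ways.

The first projection maps $Q$ onto the preimage of $Z_0$ in $G(F)/P_M$, which has dimension $\dim Z+Mn$. Indeed, $\Ad(g^{-1})U\subset\fp$ by \eqref{eq: N}, so the fiber over $gP_M$ is the affine space $\Ad(g^{-1})U/t^M\fp$. Hence
\begin{equation}
\label{eq: first projection}
\dim Q=\dim Z+Mn+[t^N\Lambda:t^M\fp].
\end{equation}

Now consider the second projection. If $x\in\rho^{-1}(Z)$, then $x=\Ad(g_0^{-1})\gamma'$ with $\gamma'\in U_0$ and $g_0P\in Z_0$, so the class of $x$ lies in the image. Conversely, suppose that $x\in\fp$, $gP\in Z_0$ and $\Ad(g)x\in U$. By Lemma \ref{lem: hensel}(c) we have $\Ad(g)x=\Ad(h)\gamma'$ with $h\in G_N$ and $\gamma'\in U_0$. Then $x\in\Phi_a$, and $\rho(x)$ is the orbit of $h^{-1}gP=gP$. This proves that $\rho^{-1}(Z)$ is the preimage of the constructible set given by the image of $Q$.

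By Lemma \ref{lem: hensel}(c), the fiber over $x=\Ad(g_0^{-1})\gamma'$ consists of the cosets $gP_M$ with $g\in G_NT(F)g_0$ and $gP\in Z_0$. This is a nonempty countable union of $K$-orbits. By \eqref{eq: M} the stabilizer of $gP_M$ in $K$ is $gP_Mg^{-1}\subset G_N$, so each orbit has dimension
\begin{equation}
\label{eq: second projection}
\dim K/G_N+[t^N\fg(\cO):t^M\fp].
\end{equation}
As $\C$ is uncountable, this is also the dimension of the fiber. By subtracting \eqref{eq: second projection} from \eqref{eq: first projection} and using $\dim\fp/t^M\fp=Mn$, we obtain
$$
\codim\rho^{-1}(Z)=c-\dim Z,\qquad c=\dim K/G_N+[\fg(\cO):\Lambda].
$$

The constant $c$ depends neither on $Z$ nor on $P$. To find it, take $P=I$ and $Z=\Fl_\gamma$. Then $\rho^{-1}(Z)=\Phi_a$ has codimension $rN$ in $\fI$ by Theorem \ref{thm: BKV}, so $c=rN+d_\gamma$.
\end{proof}

\subsection{Closed subsets}

The next lemma is an elementary case of the results of \cite{BC} on torsors over rings of Laurent series.

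\begin{lemma}
\label{lem: torsor}
Let $S=\mathrm{Spec}\,R$ be a smooth connected affine curve with a point $s_0$. Any $T$-torsor over $R((t))$ becomes trivial after replacing $S$ by a suitable connected affine \'etale neighborhood of $s_0$.
\end{lemma}

\begin{proof}
The torus $T$ splits over $\C((\tau))$, where $\tau^q=t$ for some $q$. Let $\Gamma\simeq\Z/q\Z$ be the Galois group, and let $X_*$ be the cocharacter lattice. Over $R((\tau))$ our torsor is given by $r$ line bundles. They extend to the regular ring $R[[\tau]]$, and $\Pic R[[\tau]]=\Pic R$. So they become trivial after shrinking $S$, and the torsor is then given by a class in $H^1(\Gamma,X_*\otimes R((\tau))^\times)$.

Let $R_1=\{u\in R^\times:u(s_0)=1\}$. We have a $\Gamma$-equivariant decomposition
$$
R((\tau))^\times=(\C^\times\tau^\Z)\times R_1\times(1+\tau R[[\tau]]).
$$
The contribution of the first factor to the cohomology is a direct summand of $H^1(F,T)=0$. The third factor is uniquely divisible, so it contributes nothing either. A cocycle with values in $X_*\otimes R_1$ involves finitely many units, and they acquire $q$-th roots equal to $1$ at the base point on some connected \'etale neighborhood. The group $R_1$ of this neighborhood is torsion free, so the cocycle becomes $q$ times another cocycle. Its class vanishes because $|\Gamma|=q$.
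\end{proof}

\begin{lemma}
\label{lem: closed}
If $Z\subset X^P_\gamma$ is closed and $T(F)$-stable, then $\rho^{-1}(Z)$ is closed.
\end{lemma}

\begin{proof}
We can assume that $Z$ is nonempty. Let $A\subset\fp/t^M\fp$ be the constructible set from Lemma \ref{lem: dimensions}, and take a point in its closure. There is a smooth connected affine curve $S=\mathrm{Spec}\,R$ with a morphism to $\fp/t^M\fp$ which sends a point $s_0$ to the given point, and all other points to $A$. Using a linear section of $\fp\to\fp/t^M\fp$, we lift this morphism to an element $x\in\fp\otimes_\C R$. We need to show that $x(s_0)\in\rho^{-1}(Z)$.

Since $\Phi_a$ is closed, we have $\chi(x)\in\chi(\gamma)+t^NR[[t]]^r$. By Lemma \ref{lem: hensel}(a) there is an element $\gamma'\in\gamma+t^N\Lambda_0\otimes_\cO R[[t]]$ with $\chi(\gamma')=\chi(x)$, and both $x$ and $\gamma'$ are regular semisimple at every point of $\mathrm{Spec}\,R((t))$. So the scheme of elements of $G$ conjugating $x$ to $\gamma'$ is a $T$-torsor over $R((t))$. By Lemma \ref{lem: torsor} we can assume that it has a section $g\in G(R((t)))$.

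We get a morphism $S\to G(F)/P$, $s\mapsto g(s)P$. For each $s$ we have $x(s)=\Ad(g(s)^{-1})\gamma'(s)$ with $\gamma'(s)\in U_0$, so $\rho(x(s))$ is the orbit of $g(s)P$. Therefore $g(s)P\in Z$ for all but finitely many $s$. As $Z$ is closed, the same holds for $s=s_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

Since $N>n\ge d_\bO$, Proposition \ref{prop: jets} applies.

a) Let $Z'$ be a nonempty open $T(F)$-stable subset of $X^P_{\gamma,\bO}$. It has the form $X^P_{\gamma,\bO}\setminus Z$ with $Z\subset X^P_\gamma$ closed and $T(F)$-stable. By \eqref{eq: strata match}, Lemma \ref{lem: closed} and the surjectivity of $\rho$, the set $\rho^{-1}(Z')$ is nonempty and open in $\Phi_a\cap\fp_\bO$. By Proposition \ref{prop: jets}(a) it has codimension $rN+d_\bO$, and Lemma \ref{lem: dimensions} gives
$$
\dim Z'=d_\gamma-d_\bO.
$$
Given a component $D$ of $X^P_{\gamma,\bO}$, let $Z'$ be the complement of the union of all components which are not $T(F)$-translates of $D$. By local finiteness, $Z'$ is open and meets $D$. It is $T(F)$-stable and contained in $T(F)D$, so $\dim D=\dim Z'=d_\gamma-d_\bO$.

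b) The right hand side is closed, so it contains the closure $Z$ of $X^P_{\gamma,\bO}$. By Lemma \ref{lem: closed}, the set $\rho^{-1}(Z)$ is closed, and it contains $\Phi_a\cap\fp_\bO$. By Proposition \ref{prop: jets}(a) it contains $\Phi_a\cap\fp_{\bO'}$ for all $\bO'\subset\overline\bO$. Now \eqref{eq: strata match} and the surjectivity of $\rho$ give $X^P_{\gamma,\bO'}\subset Z$.

c) Set $Y_\bO=Y_{\bO,d_\bO+1}$. By \eqref{eq: strata match} and the surjectivity of $\rho$, the stratum is nonempty if and only if $a\in\chi_N(\fp_\bO)$. By parts (b) and (c) of Proposition \ref{prop: jets}, the set $\chi_N(\fp_\bO)$ is the preimage of $Y_\bO$, and $Y_\bO$ has the required codimension. \qed

\begin{proof}[Proof of Corollary \ref{cor: KL}]
By \cite{KL}, the elements of a dense open subset of $e+t\fg(\cO)$ are regular semisimple with conjugate centralizers. They are therefore conjugate to elements of $\ft_e^+$. Since $Y_\bO$ is the image of $e+t\fg(\cO)$, it is contained in the closure of $\chi(\ft_e^+)\bmod t^{d_\bO+1}$.

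Yun \cite{Yun21} proved that the Kazhdan-Lusztig map is a section of the minimal reduction type map. In particular, $\bO$ is a reduction type of a generic element of $\ft_e^+$. Since $Y_\bO$ is closed, Theorem \ref{thm: main}(c) gives the opposite inclusion.
\end{proof}

\section{Irreducible components}
\label{sec: components}

\subsection{The Springer action}

In this section $G$ is almost simple and simply connected, and homology is taken with complex coefficients. We use the following results of Yun. Part (a) refines a theorem of Tsai \cite{Tsai}, and part (b) relies on the work of Kivinen and Tsai \cite{KT}.

\begin{theorem}[\cite{Yun26}]
\label{thm: Yun}
a) If $\chi(t^{-1}\gamma)\in\cO^r$, then $E_\gamma$ is dual to the space of $W$-harmonic polynomials on the reflection representation. Here $W$ acts naturally, and the lattice part of the affine Weyl group acts by translations.

b) Let $G=\mathrm{SL}_m$, and let $e$ belong to the minimal orbit $\bO$ with $\Gr_{\gamma,\bO}\neq\emptyset$. Then $E_\gamma\simeq H^*(\cB_e)$ as a representation of $W$.
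\end{theorem}

For a nilpotent $e\in\fl$, let $A_e$ be the component group of its centralizer in $L$. The Springer correspondence \cite{CG} says that for $e\in\bO$ the representation $E_\bO=H_{2d_\bO}(\cB_e)^{A_e}$ is irreducible and occurs in $H_{2d_\bO}(\cB_e)$ exactly once. It does not occur in the top homology of the Springer fibers of other orbits.

\begin{proof}[Proof of Theorem \ref{thm: components}]
a) The fibers of $\pi:\Fl_\gamma\to X^P_\gamma$ are Springer fibers for $L$, and the action of $W_P$ on the homology of $\Fl_\gamma$ is induced by the Springer action on $R\pi_*\C$. Filter $X^P_\gamma$ by closed unions of strata, adding one stratum at a time. This gives a filtration of $H_{2d_\gamma}(\Fl_\gamma)$ which is stable under $W_P$ and $T(F)$. The subquotient attached to $\bO$ has a basis given by the components of $\pi^{-1}(X^P_{\gamma,\bO})$ of dimension $d_\gamma$.

Let $D$ be any component of $X^P_{\gamma,\bO}$, and let $D^\circ\subset D$ be a smooth dense open subset which does not meet the other components. Over $D^\circ$ the map $\pi$ is a fibration with fiber $\cB_e$, $e\in\bO$, and its monodromy factors through $A_e$. By Theorem \ref{thm: main}(a) we have $\dim D+d_\bO=d_\gamma$. Hence the subquotient is
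$$
\bigoplus_D H^{BM}_{2d_\gamma}(\pi^{-1}(D^\circ))=\bigoplus_D H_{2d_\bO}(\cB_e)^{\pi_1(D^\circ)},
$$
where $D$ runs over {\bf all} components of the stratum. Each summand contains exactly one copy of $E_\bO$, namely the canonical subspace of $A_e$-invariants, and $E_\bO$ does not occur in the other subquotients. So $\mathrm{Hom}_{W_P}(E_\bO,H_{2d_\gamma}(\Fl_\gamma))$ is the permutation representation of $T(F)$ on the set of components of $X^P_{\gamma,\bO}$. It remains to note that $E_\gamma$ is dual to the space of $T(F)$-coinvariants in $H_{2d_\gamma}(\Fl_\gamma)$, and that $E_\bO$ is self-dual.

b) Translations act trivially on the associated graded of the space of harmonic polynomials with respect to degree, and $W$ acts on it by the regular representation. The finite group $W_P$ maps injectively to $W$. By Theorem \ref{thm: Yun}(a), the restriction of $E_\gamma$ to $W_P$ is a sum of $|W|/|W_P|$ regular representations, and we can apply (a).

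c) As a representation of $S_m$, the space $H^*(\cB_e)$ is induced from the trivial representation of the Young subgroup $S_\lambda$. It contains the Specht module $E_\bO=S^\mu$ with multiplicity $K_{\mu\lambda}$, so the result follows from (a) and Theorem \ref{thm: Yun}(b).
\end{proof}

\subsection{Plane curve singularities}

\begin{proof}[Proof of Theorem \ref{thm: curves}]
Choose coordinates $t,y$ such that $C$ is given by the equation
$$
y^m+a_2(t)y^{m-2}+\ldots+a_m(t)=0,\qquad a_i(t)\in t^i\cO.
$$
Then $K_C\simeq F^m$, and multiplication by $y$ is a regular semisimple element $\gamma\in\mathfrak{sl}_m(F)$ with $\chi(t^{-1}\gamma)\in\cO^{m-1}$. Fractional ideals are the same as $\gamma$-stable lattices, so $\overline{J}=\Gr_\gamma$ for $G=\mathrm{SL}_m$.

A module $M$ belongs to the stratum of Jordan type $\mu$ if $y$ acts on $M/tM$ with this Jordan type. In this case the minimal number of generators $\dim M/(t,y)M$ is the number of parts of $\mu$. A partition of $m$ has at least $k$ parts if and only if it is dominated by the hook $(m-k+1,1^{k-1})$. Let $\bO_k$ be the orbit corresponding to this hook. By Theorem \ref{thm: main}(b), the closure of $\Gr_{\gamma,\bO_k}$ is $J_k\sqcup\ldots\sqcup J_m$. In particular, $\Gr_{\gamma,\bO_k}$ is open and dense in $J_k$.

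We have $d_{\bO_k}=\binom k2$, so $J_k$ has pure dimension $d_\gamma-\binom k2$. For $k=1$ we get $d_\gamma=\dim J=\delta$, which proves (a).

The norm of a generator of an ideal in $J$ is a unit of $\cO$, and every such unit has an $m$-th root. So the generator can be chosen in $T(F)$, and the groups $J$ and $T(F)$ have the same orbits. By Theorem \ref{thm: components}(b), the number of orbits on the components of $J_k$ is $\dim E_{\bO_k}=\binom{m-1}{k-1}$. If $C$ is unibranched, then $J$ is connected and preserves each component.
\end{proof}

\begin{example}
Let $\cO_C=\C[[z^3,z^4]]$, so that $m=\delta=3$. We rescale each module by a power of $z$ so that it is contained in $\C[[z]]$ and contains a unit. The invertible modules form $J_1\simeq\C^3$. Every other module contains $z^3\C[[z]]$, and is determined by a subspace $V\subset\C[z]/z^3$ containing a unit.

If $\dim V$ is $1$ or $2$, the module has two generators. Thus $J_2$ is the union of a copy of $\C^2$ and of a projective plane with one point removed, and it has $\binom21=2$ components of dimension $2$. If $\dim V=3$ we get the module $\C[[z]]$, and $J_3$ is a point, in agreement with $\delta-\binom32=0$.
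\end{example}

\end{document}
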